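\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\KM}{\mathbf{KM}}
\newcommand{\Hob}{\mathrm{Ho}^b}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\dtimes}{\times^{L}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Weight Complexes for Arithmetic Varieties without Hypercovers}
\author{Claude}
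\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

In this paper we give a short proof of the main theorem of Gillet and Soul\'e
in \cite{GS}, which attaches a bounded complex of $K_0$-motives to a
Deligne--Mumford stack over an arithmetic base. We define this complex by a
formula which involves no hypercover and no compactification, so that no descent
theorem is needed to compare different choices.

Let $\mathrm{Stack}_S$ be the category of separated Deligne--Mumford stacks of
finite type over a base $S$ satisfying the hypotheses below. As in
\cite[\S5.4]{GS}, its morphisms are the proper ones. Let $\KM_S$ be the category
of homological $K_0$-motives over $S$ with rational coefficients, and
$\Hob(\KM_S)$ its homotopy category of bounded complexes.

\begin{thm}[{\cite[Theorem 0.1]{GS}}]\label{main}
There exists a covariant functor $h:\mathrm{Stack}_S\to\Hob(\KM_S)$ such that:
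\begin{itemize}
\item[(i)] On regular projective $S$-schemes, $h$ is the usual motive, placed
in degree zero.
\item[(ii)] For an action of a finite group $G$ on a regular projective
$S$-scheme $X$, one has $h([X/G])\simeq h(X)^G$.
\item[(iii)] A closed substack $\fY\subset\fX$ and its complement $\fU$ give a
distinguished triangle
$$h(\fY)\to h(\fX)\to h(\fU)\to h(\fY)[1].$$
\end{itemize}
\end{thm}

Taking the alternating sum of the terms of $h(\fX)$, one recovers:

\begin{cor}\label{euler}
Each stack $\fX$ has a class $\chi_c(\fX)\in K_0(\KM_S)$ such that, in the
situations above, $\chi_c([X/G])=[h(X)^G]$ and
$\chi_c(\fX)=\chi_c(\fY)+\chi_c(\fU)$.
\end{cor}

The hypotheses on $S$ are those of \cite{GS}. It is a regular excellent
noetherian scheme of finite dimension, and
\begin{itemize}
\item[(C)] de Jong's condition \cite[5.12.1]{dJ} holds for each finite
$S$-scheme equipped with an action of a finite group over $S$.
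\end{itemize}
Fields and excellent Dedekind domains are examples. We use (C) only for the
trivial group.

The construction is as follows. Write $D(X)$ for the bounded derived category
of coherent sheaves on $X$. When $V$ is regular and projective, the $K$-theory
of the category of $S$-linear functors $D(V)\to D(X)$ is the $G$-theory of
$V\times_SX$. Since functors can be composed, the rational spectra
$\bG(V\times_SW)$, with $V$ and $W$ regular and projective, form a ring with
several objects $\cA$, and
$$M(X):V\longmapsto\bG(V\times_SX)$$
is an $\cA$-module. The category $\pi_0\cA$ is that of $K_0$-correspondences.
We put
$$h(\fX)=M(X)\otimes^L_{\cA}\pi_0\cA,$$
where $X$ is the coarse space of $\fX$. Then (i) is Yoneda's lemma, while (ii)
and (iii) come from Quillen's localization theorem and a computation for a
finite field extension. Alterations enter once, in a transfer argument showing
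that $M(X)$ is perfect. This is what makes $h(\fX)$ bounded.

The proof in \cite{GS}, which follows \cite{GS96}, goes through split
hypercovers and their compactifications, homological descent, the \'etale
$G$-theory of stacks and equivariant alterations. A second approach to weight
complexes over a base uses the Chow weight structure on Beilinson motives, due
to H\'ebert \cite{He} and Bondarko \cite{Bo3}, or on $KGL$-modules, due to
Bondarko and Luzgarev \cite{BL}. It rests on motivic stable homotopy theory,
the six operations and absolute purity \cite{CD}; see \cite[\S3.1]{Bo3} for its
relation to \cite{GS}. None of these tools is used here. Besides the theorems of
Quillen, Keel--Mori and de Jong, which \cite{GS} also uses, we need only general
facts about stable $\infty$-categories: integral kernels, products in
$K$-theory, the theorem of the heart, and extension of scalars. They are stated
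in \S\S\ref{linear}--\ref{modules}.

The ingredients have the following sources. The category $\cA$ is an analogue of
the spectral category from which Kontsevich builds noncommutative mixed motives.
The closest precedent for our construction is Tabuada's weight complex for those
motives \cite{Ta}, which are by definition generated by smooth proper dg
categories. Here the point is that singular and non-proper spaces also give
perfect modules. Obtaining weight complexes by truncating an enriched category
is Bondarko's idea \cite{Bo1}; see also Sosnilo \cite{So}. Testing against all
$V$ is the form of Manin's identity principle used in \cite{GS96,GS}, and a
$K$-theoretic enrichment of varieties over a field appears in \cite[\S6]{GS},
where it serves to define pull-backs. The transfer argument is adapted from
\cite{Bo2}.

The paper is arranged as follows. The first section collects what we need about
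coarse spaces and alterations. The second reviews $K$-theory and computes the
$G$-theory of a finite quotient. In the third we construct $M(X)$ and prove
Theorem~\ref{main}. We also show there that, for varieties, the same proof gives
bounded complexes with $\mathbb{Z}_{(\ell)}$-coefficients, a point left open in
\cite[\S5.6]{GS}. The last section records the contravariance of $h$.

\medskip
\noindent{\bf Conventions.}
\begin{itemize}
\item Schemes are separated. A \emph{space} is a separated algebraic space of
finite type over $S$, a \emph{variety} is a space which is a scheme, and a
\emph{stack} is an object of $\mathrm{Stack}_S$.
\item Morphisms, group actions and products are over $S$. The derived fibre
product over $S$ is written $\dtimes$.
\item Derived categories are regarded as stable $\infty$-categories, and
functors between them are derived.
\item Bold letters $\bK$, $\bG$ denote connective $K$-theory and $G$-theory
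spectra tensored with $\Q$, and $\bK_n$, $\bG_n$ their homotopy groups.
\end{itemize}

\section{Stacks}

\subsection{Coarse spaces}

By the theorem of Keel and Mori (\cite{KeM}, \cite[Theorem 11.1.2]{Ol}), each
stack $\fX$ has a morphism $\fX\to|\fX|$ to a space which is initial among its
morphisms to algebraic spaces. This morphism is proper, and its formation
commutes with restriction to open subspaces of $|\fX|$. For $\Omega$ an
algebraically closed field, it identifies $|\fX|(\Omega)$ with the set of
isomorphism classes in $\fX(\Omega)$.

A proper morphism $\fX\to\fY$ induces a proper morphism $|\fX|\to|\fY|$, because
$\fX\to|\fY|$ is proper and $\fX\to|\fX|$ is surjective. So $\fX\mapsto|\fX|$ is
a functor from $\mathrm{Stack}_S$ to spaces and proper morphisms.

\begin{defn}
Let a finite group $G$ act on a space $X$. A finite invariant morphism
$p:X\to Y$ is an \emph{orbit map} if $X(\Omega)/G\to Y(\Omega)$ is bijective for
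every algebraically closed field $\Omega$.
\end{defn}

This property is preserved by any base change.

\begin{lemma}\label{coarse}
{\rm 1)} The morphism $X\to|[X/G]|$ is an orbit map.

{\rm 2)} Let $\fY\subset\fX$ be a closed substack with complement $\fU$, and let
$Z$ be the scheme-theoretic image of $|\fY|$ in $|\fX|$. Then $|\fY|\to Z$ is an
orbit map for the trivial group, and $|\fU|=|\fX|\setminus Z$.
\end{lemma}

\begin{proof}
The morphisms $X\to|[X/G]|$ and $|\fY|\to Z$ are proper and surjective. By the
description of geometric points, the fibres of the first are the orbits and the
second is injective. In particular both are quasi-finite, hence finite. Finally,
$\fU$ is the inverse image of the open subspace $|\fX|\setminus Z$, which is
therefore its coarse space.
\end{proof}

\subsection{Alterations}

An alteration is a proper, surjective, generically finite morphism of integral
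schemes. We use two facts from \cite{dJ}, for integral excellent schemes of
finite dimension and the trivial group. First, a scheme satisfying 5.12.1 has a
projective alteration with regular source. (The alterations in this condition
are understood to be projective, as they are in \cite{GS}; compare
\cite[4.1.9--4.1.10]{CD}.) Second, by \cite[Theorem 5.13]{dJ}, condition 5.12.1
passes from $T$ to $P$ along a dominant projective morphism $P\to T$ whose
generic fibre is geometrically irreducible.

\begin{thm}[de Jong]\label{alteration}
Every integral projective $S$-scheme $P$ has an alteration $V\to P$ with $V$
regular and projective over $S$. One has $\dim V\le\dim P$.
\end{thm}

\begin{proof}
As $S$ is excellent, we may replace $P$ by its normalization. In the Stein
factorization $P\to T\to S$, the function field of $T$ is then algebraically
closed in that of $P$. So the generic fibre of $P\to T$ is geometrically
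irreducible. Since $T$ satisfies 5.12.1 by (C), the two facts above give $V$.
The bound on $\dim V$ is the dimension inequality for a generically finite
morphism of integral noetherian schemes.
\end{proof}

This is the only consequence of (C) that we shall need.

\section{Review of $K$-theory}

\subsection{$G$-theory of algebraic spaces}

Let $\bG(X)$ be the rational $K$-theory spectrum of the abelian category of
coherent sheaves on $X$. It is covariant for finite morphisms and contravariant
for flat ones. We use the following results of Quillen (\cite[\S\S5, 7]{Q}; for
algebraic spaces see also \cite[\S3]{Kh}).
\begin{itemize}
\item[(G1)] For a closed subspace $Z\subset X$, the sequence
$\bG(Z)\to\bG(X)\to\bG(X\setminus Z)$ is a cofibre sequence. In particular
$\bG(X_{\rm red})\simeq\bG(X)$.
\item[(G2)] On noetherian rings, $\bG$ commutes with filtered colimits of
localizations.
\end{itemize}

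\begin{prop}\label{orbit}
If $p:X\to Y$ is an orbit map for $G$, then $p_*$ induces an isomorphism from
the coinvariants $\bG_n(X)_G$ to $\bG_n(Y)$, for all $n$.
\end{prop}

\begin{proof}
For $Y'\to Y$, let $C(Y')$ be the cofibre of
$\bG(X\times_YY')_{hG}\to\bG(Y')$. With rational coefficients the homotopy
groups of the homotopy orbits are the coinvariants, so we must show that
$C(Y)=0$. By (G1) and noetherian induction we may suppose that $Y$ is reduced
and non-empty, and that $C(Z)=0$ for all closed $Z\subsetneq Y$. Then (G1) gives
$C(Y)\simeq C(U)$ for every non-empty open $U$. Now $Y$ has a dense open
subspace which is a scheme \cite[II.6.7]{Kn}. Letting $U$ run through the affine
neighbourhoods of a generic point, (G2) reduces us to the case $Y=\Spec F$, with
$F$ a field.

We may suppose $X$ reduced. The group $G$ permutes its points transitively.
Replacing $X$ by one point and $G$ by the stabilizer of that point does not
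change the coinvariants. So let $X=\Spec L$ and $m=[L:F]$. Then $p_*p^*$ is
multiplication by $m$. The functor $p^*p_*$ is the tensor product with the
bimodule $L\otimes_FL$. Since $G$ is transitive on the $F$-embeddings of $L$ in
$\overline F$, each point of $\Spec(L\otimes_FL)$ is the graph of an element of
$G$. Hence this bimodule has a filtration with $m$ quotients, each a copy of $L$
twisted by an element of $G$. By additivity \cite[\S3]{Q}, we get
$p^*p_*=g_{1*}+\dots+g_{m*}$ on $\bG_n(X)$, for some $g_i\in G$. On coinvariants
this is multiplication by $m$, so $\frac1mp^*$ is inverse to $p_*$.
\end{proof}

\subsection{Linear categories}\label{linear}

Let $Z$ be a space or a derived product of spaces. We write $\Dqc(Z)$ for its
category of quasi-coherent complexes. A complex is \emph{coherent} if its
homology sheaves are coherent and almost all zero, and $D(Z)\subset\Dqc(Z)$ is
the full subcategory of these. The category $D(Z)$ has a bounded $t$-structure,
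whose heart is the category of coherent sheaves on the underlying ordinary space
\cite[\S1.2]{Kh}. If $V$ is a regular variety, $D(V)$ is the category of perfect
complexes and $\Dqc(V)$ is its ind-completion.

Let $\mathbf{St}$ be the symmetric monoidal $\infty$-category of small
idempotent complete stable $\infty$-categories. An \emph{$S$-category} is a
$D(S)$-module in $\mathbf{St}$. The exact $D(S)$-linear functors between two
$S$-categories form an object $\Fun_S(B,B')$ of $\mathbf{St}$, and composition
of functors enriches $S$-categories over $\mathbf{St}$ \cite[\S7.4]{GH}. For
each space $X$, $D(X)$ is an $S$-category. Flat inverse images are linear, and
so are proper direct images, by the projection formula.

We need three general results.
\begin{itemize}
\item[(L1)] \emph{Kernels} \cite[Theorem 1.2(2)]{BFN}. Let $V$ be a variety and
$X$ a space, and let $p$, $q$ be the projections of $V\dtimes X$. Then
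$$E\longmapsto\Phi_E=q_*(p^*(-)\otimes E)$$
is an equivalence from $\Dqc(V\dtimes X)$ to the category of colimit preserving
$\Dqc(S)$-linear functors $\Dqc(V)\to\Dqc(X)$.
\item[(L2)] \emph{Products} \cite{BGT}. Connective $K$-theory is a lax symmetric
monoidal functor from $\mathbf{St}$ to spectra. On $K_0$, the pairing attached
to a biexact functor $\mu$ is $([a],[b])\mapsto[\mu(a,b)]$.
\item[(L3)] \emph{The theorem of the heart} \cite[Theorem 6.1]{Ba}. For a stable
$\infty$-category with a bounded $t$-structure, the inclusion of the heart
induces an equivalence on connective $K$-theory.
\end{itemize}
Derived products occur only because varieties need not be flat over $S$. By
(L3), $K$-theory does not see the difference:
$\bK(D(V\dtimes X))\simeq\bG(V\times X)$.

\subsection{Modules over spectral categories}\label{modules}

A \emph{spectral category} is a small category enriched over spectra. A (right)
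module $N$ over a spectral category $\cA$ consists of spectra $N(V)$ with
coherently associative and unital maps $N(W)\wedge\cA(V,W)\to N(V)$. The same
definitions make sense with $\mathbf{St}$ in place of spectra, and a lax
monoidal functor, applied term by term, takes enriched categories to enriched
categories and modules to modules. For this formalism and the facts below see
\cite{GH,Hi}, or \cite[Theorem A.1.1]{SS} for the strict version; the two
notions of spectral category are compared in \cite{Ha}.
\begin{itemize}
\item[(M1)] The modules form a stable $\infty$-category $\Mod(\cA)$ with all
colimits. Equivalences and cofibre sequences are detected by evaluation at the
objects $V$. The group of homotopy classes of maps from the \emph{free} module
$\cA(-,V)$ to $N$ is $\pi_0N(V)$.
\item[(M2)] A functor $u:\cA\to\cB$ of spectral categories gives a colimit
preserving functor $-\otimes^L_{\cA}\cB:\Mod(\cA)\to\Mod(\cB)$. It takes
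$\cA(-,V)$ to $\cB(-,uV)$, naturally in $V$.
\item[(M3)] If $\cB$ is an additive category, viewed as a spectral category by
means of Eilenberg--Mac\,Lane spectra, the homotopy category of $\Mod(\cB)$ is
the derived category of additive presheaves of abelian groups on $\cB$
\cite[Theorem 5.1.6]{SS}.
\end{itemize}
A module is \emph{perfect} if it can be obtained from free modules by finitely
many shifts, cones and retracts.

\begin{lemma}\label{truncation}
Let $\cA$ be a spectral category whose spectra are connective. Suppose that
$\cB=\pi_0\cA$ is additive, with idempotent completion $\cB^\natural$. Then
there is a triangulated functor $t$ from the homotopy category of perfect
$\cA$-modules to $\Hob(\cB^\natural)$ with $t(\cA(-,V))=V$, naturally in
$V\in\cB$.
\end{lemma}

\begin{proof}
For connective spectra the truncation $E\to H\pi_0E$ is compatible with smash
products, so it gives a functor $\cA\to\cB$. By (M2), $t=-\otimes^L_{\cA}\cB$
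takes perfect modules to perfect modules. The objects of $\cB^\natural$ are
projective presheaves on $\cB$, so $\Hob(\cB^\natural)$ is a full triangulated
subcategory of the derived category in (M3). It is idempotent complete
\cite[Theorem 2.8]{BS} and contains the free modules. Hence it contains all
perfect $\cB$-modules, up to isomorphism.
\end{proof}

\section{Weight complexes for varieties and stacks}

In this section $V$, $W$ and $T$ are regular projective $S$-schemes.

\subsection{$K_0$-correspondences}

We recall the target category from \cite[\S5.2]{GS}. The additive category
$KC_S$ has the regular projective $S$-schemes as objects, and
$KC_S(V,W)=\bG_0(V\times W)$. For coherent sheaves $E$ on $V\times W$ and $F$ on
$W\times T$, the composition is
\begin{equation}\label{composition}
[F]\circ[E]=\sum_i(-1)^i\,r_*[\mathcal{T}\!or_i^{\cO_W}(E,F)],
\end{equation}
where $r:V\times W\times T\to V\times T$ is the projection. The category $\KM_S$
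is the idempotent completion of $KC_S$. The usual motive of $V$ is the object
$V$, and a morphism $f$ acts by the class $[\cO_{\Gamma_f}]$ of its graph.

The next lemma is a simple case of the description of coherent kernels studied
in \cite{BNP}.

\begin{lemma}\label{kernels}
For every space $X$, the functor $E\mapsto\Phi_E$ is an equivalence
$$D(V\dtimes X)\simeq\Fun_S(D(V),D(X)).$$
\end{lemma}

\begin{proof}
Since $\Dqc(V)$ and $\Dqc(S)$ are the ind-completions of $D(V)$ and $D(S)$, (L1)
identifies $\Dqc(V\dtimes X)$ with the category of exact $D(S)$-linear functors
$D(V)\to\Dqc(X)$. It remains to see that $E$ is coherent if and only if $\Phi_E$
takes $D(V)$ into $D(X)$.

Suppose that $E$ is coherent. An object $F$ of $D(V)$ is perfect, so
$p^*F\otimes E$ is coherent. As $q$ is proper, $\Phi_E(F)$ is coherent.

Conversely, fix a projective embedding of $V$ and suppose that all the complexes
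$q_*(E(n))=\Phi_E(\cO(n))$ are coherent. Both this hypothesis and the conclusion
are local on $S$ and \'etale local on $X$. So we may assume that
$V\subset\mathbb{P}^N_S$ and $X=\Spec R$. Let $E'$ be the direct image of $E$
under the closed immersion $V\dtimes X\to\mathbb{P}^N_R$. It has the same
homology sheaves as $E$. The Koszul resolution of the diagonal of
$\mathbb{P}^N_R$ has terms $\cO(-j)\boxtimes\Omega^j(j)$ \cite{Be}. It exhibits
$E'$ as a finite iterated extension of the complexes
$$q_*(E(-j))\otimes_R\Omega^j(j)[j],\qquad 0\le j\le N.$$
These are coherent, hence so are $E'$ and $E$.
\end{proof}

\begin{defn}
Let $\cA$ be the spectral category whose objects are the regular projective
$S$-schemes, with
$$\cA(V,W)=\bK(\Fun_S(D(V),D(W))).$$
Its composition is obtained from that of functors by (L2).
\end{defn}

\begin{prop}\label{pizero}
One has $\pi_0\cA=KC_S$. For $f:V\to W$, the class of the functor $f_*$
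corresponds to $[\cO_{\Gamma_f}]$.
\end{prop}

\begin{proof}
By Lemma~\ref{kernels} and (L3), $\pi_0\cA(V,W)=\bG_0(V\times W)$. Let $E$ and
$F$ be sheaves as in \eqref{composition}. By base change and the projection
formula, the kernel of $\Phi_F\circ\Phi_E$ is the direct image on $V\dtimes T$
of the complex $E\otimes^L_{\cO_W}F$ on
$$V\dtimes W\dtimes T=(V\dtimes W)\times^L_W(W\dtimes T).$$
The homology sheaves of this complex are the $\mathcal{T}\!or_i^{\cO_W}(E,F)$,
which are almost all zero since $W$ is regular. So the class of the kernel is
\eqref{composition}. The projection formula also shows that $f_*$ has kernel
$(1,f)_*\cO_V=\cO_{\Gamma_f}$.
\end{proof}

\subsection{The module attached to a space}

For an $S$-category $B$, the categories $\Fun_S(D(V),B)$ form a module over the
categories $\Fun_S(D(V),D(W))$, functorially in $B$. Applying $\bK$ gives, by
(L2), a functor from the $\infty$-category of $S$-categories to $\Mod(\cA)$:
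$$M(B)(V)=\bK(\Fun_S(D(V),B)).$$
For a space $X$ we put $M(X)=M(D(X))$. In the homotopy category of modules,
$M(X)$ is covariant for proper morphisms and contravariant for flat ones,
because $D(X)$ is. By definition, $M(V)$ is the free module $\cA(-,V)$.

Lemma~\ref{kernels} and (L3) give
\begin{equation}\label{values}
M(X)(V)\simeq\bG(V\times X).
\end{equation}
The projection formula and base change give natural equivalences
$f_*\circ\Phi_E\simeq\Phi_{(1\times f)_*E}$ and
$f^*\circ\Phi_E\simeq\Phi_{(1\times f)^*E}$. The functor $(1\times f)_*$ is
$t$-exact for $f$ finite, and $(1\times f)^*$ is $t$-exact for $f$ flat. In
these two cases, therefore, \eqref{values} identifies $f_*$ and $f^*$ with the
usual maps $(1\times f)_*$ and $(1\times f)^*$ on $G$-theory.

\begin{prop}\label{properties}
{\rm 1)} For a closed subspace $i:Z\to X$ with complement $j:U\to X$, there is a
cofibre sequence
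$$M(Z)\xrightarrow{\ i_*\ }M(X)\xrightarrow{\ j^*\ }M(U).$$

{\rm 2)} If $p:U'\to U$ is finite and $p_*\cO_{U'}$ is free of rank $m>0$, then
$M(U)$ is a retract of $M(U')$.

{\rm 3)} If $p:X\to Y$ is an orbit map for $G$, then $p_*$ identifies $M(Y)$
with the direct summand $M(X)^G$ of $M(X)$ defined by the idempotent
$e=\frac1{\#G}\sum_gg_*$.
\end{prop}

\begin{proof}
1) The functor $j^*i_*$ is zero. Applying $M$ to the resulting commutative
square of $S$-categories, with vertices $D(Z)$, $D(X)$, $0$ and $D(U)$, we get
the sequence together with a null-homotopy of its composite. By \eqref{values},
its value at $V$ is the sequence (G1) for $V\times Z\subset V\times X$. Now
apply (M1).

2) By \eqref{values} and the projection formula, $p_*p^*$ is multiplication by
$m$ on each $\pi_nM(U)(V)$. So it is an automorphism of $M(U)$, and it factors
through $M(U')$.

3) The summand exists because idempotents split in a triangulated category with
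countable sums. On $\pi_n$ of the values at $V$, the composite
$M(X)^G\to M(X)\to M(Y)$ is the map
$$e\,\bG_n(V\times X)\simeq\bG_n(V\times X)_G\to\bG_n(V\times Y).$$
It is bijective by Proposition~\ref{orbit}, applied to the orbit map
$1_V\times p$.
\end{proof}

\begin{thm}\label{perfect}
For every space $X$, the module $M(X)$ is perfect.
\end{thm}

\begin{proof}
Call $X$ \emph{good} if $M(X)$ is perfect. By Proposition~\ref{properties}\,1),
if $Z\subset X$ is closed and two of $Z$, $X$, $X\setminus Z$ are good, so is
the third. In particular goodness depends only on $X_{\rm red}$, and finite
disjoint unions of good spaces are good.

We first show, by induction on $d$, that every open subscheme $U$ of a
projective $S$-scheme $P$ of dimension at most $d$ is good. The induction starts
with the empty scheme. If $U_0\subset U$ is open and dense, then
$U\setminus U_0$ is open in its closure in $P$, and this closure has dimension
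less than $d$. By induction, therefore,
\begin{equation}\label{shrink}
U\text{ is good if and only if }U_0\text{ is good.}
\end{equation}
So we may remove the intersections of the irreducible components of $U$ and
treat the components one at a time. Thus we may assume that $P$ is integral and
$U$ is non-empty.

Let $p:V\to P$ be an alteration as in Theorem~\ref{alteration}. Shrinking $U$
again, we may assume that $p$ is finite over $U$ and that $p_*\cO_V$ is free on
$U$. The scheme $V$ is good, since $M(V)$ is free. As $\dim V\le d$, we may
apply \eqref{shrink} to the dense open subscheme $p^{-1}(U)$ of $V$, which is
therefore good. By Proposition~\ref{properties}\,2), $U$ is good. This completes
the induction.

Now let $X$ be any non-empty space. It contains a non-empty affine open
subscheme $U$ lying over an affine open $S'\subset S$. Then $U$ is closed in
some $\mathbb{A}^N_{S'}$, hence open in its closure in $\mathbb{P}^N_S$, hence
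good. By noetherian induction we may assume that $X\setminus U$ is good, and
then so is $X$.
\end{proof}

\subsection{Weight complexes of stacks}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{truncation} and Proposition~\ref{pizero}, we have a triangulated
functor $t$ from perfect $\cA$-modules to $\Hob(\KM_S)$. By
Theorem~\ref{perfect} we may define
$$h(\fX)=t(M(|\fX|)).$$
This is a composite of three covariant functors.

(i) If $X$ is regular and projective, then $M(X)$ is free and $h(X)$ is the
object $X$ of $\KM_S$. For a morphism $f$ of such schemes,
$h(f)=[\cO_{\Gamma_f}]$ by Proposition~\ref{pizero}.

(ii) Lemma~\ref{coarse}\,1) and Proposition~\ref{properties}\,3) give
$M(|[X/G]|)\simeq M(X)^G$. As $t$ is additive, $h([X/G])$ is the summand of
$h(X)$ defined by $t(e)=\frac1{\#G}\sum_g[\cO_{\Gamma_g}]$. This summand is
$h(X)^G$.

(iii) Let $Z\subset|\fX|$ be as in Lemma~\ref{coarse}\,2). By
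Proposition~\ref{properties}\,3), the map $M(|\fY|)\to M(Z)$ is an equivalence.
So Proposition~\ref{properties}\,1) gives a cofibre sequence
$$M(|\fY|)\to M(|\fX|)\to M(|\fU|),$$
whose image under $t$ is the required triangle.
\end{proof}

For Corollary~\ref{euler}, put $\chi_c(\fX)=\sum_n(-1)^n[h(\fX)_n]$. Such an
alternating sum is additive on mapping cones and vanishes on contractible
bounded complexes. So it is invariant under homotopy equivalence and additive on
distinguished triangles.

\subsection{A variant}

Let $\Lambda\subset\Q$ be a subring, and define $\KM_{S,\Lambda}$ as above with
coefficients in $\Lambda$.

\begin{thm}\label{variant}
Let $S$ be regular and excellent of dimension at most $2$, and suppose that its
non-zero residue characteristics are invertible in $\Lambda$. Then there is a
functor from spaces and proper morphisms to $\Hob(\KM_{S,\Lambda})$ with
properties {\rm(i)} and {\rm(iii)} of Theorem~\ref{main}.
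\end{thm}

\begin{proof}
Localize the $K$-theory spectra at $\Lambda$ instead of $\Q$. Properties (i) and
(iii) for spaces do not involve orbit maps. The only other division in the proof
is by the integer $m$ of Proposition~\ref{properties}\,2), which in
Theorem~\ref{perfect} is the degree of the alteration $V\to P$. By Temkin's
refinement of Gabber's theorem \cite[Theorem 1.2.5]{Te}, $P$ has a projective
alteration with regular source whose degree is a product of residue
characteristics of $P$. This degree is a unit in $\Lambda$.
\end{proof}

One may take $\Lambda=\mathbb{Z}_{(\ell)}$ for any prime $\ell$ invertible on
$S$. Over a perfect field, the analogous boundedness statement for Chow motives
is due to Bondarko \cite{Bo2}.

\begin{remark}
If one grants the descent theorem of \cite[\S3]{GS}, which we have not used, one
sees that $h(X)$ is the complex of Gillet and Soul\'e for every variety $X$.
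Indeed, let $\bar X$ be a compactification with boundary $Z$, and let
$Z.\to\bar X.$ be a map of regular projective hypercovers lying over
$Z\to\bar X$. Their complex is the cone of the associated map of complexes of
motives. By descent and \eqref{values}, $M(\bar X)$ and $M(Z)$ are the colimits
of the simplicial free modules $M(\bar X.)$ and $M(Z.)$. Extension of scalars
preserves colimits, so this cone is quasi-isomorphic to $h(X)$. Both are bounded
below chain complexes of projective presheaves, so they are homotopy equivalent.
The same argument applies to the descent statement with
$\mathbb{Z}_{(\ell)}$-coefficients in \cite[\S5.6]{GS}. By
Theorem~\ref{variant}, the complexes attached there to varieties are thus
bounded up to homotopy.
\end{remark}

\section{Contravariance of weight complexes}

In \cite[\S6]{GS}, pull-back maps are constructed when $S$ is the spectrum of a
field, for flat morphisms and for morphisms of finite Tor-dimension between
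projective varieties. Our definition provides such maps over any base considered
here.

\begin{prop}
A morphism of spaces $f:X\to Y$ of finite Tor-dimension induces a map
$f^*:h(Y)\to h(X)$, compatibly with composition. For an open immersion it is the
map in Theorem~\ref{main}\,{\rm(iii)}.
\end{prop}

\begin{proof}
The inverse image is a functor of $S$-categories $D(Y)\to D(X)$, compatible with
composition. Apply $M$ and then $t$. For an open immersion this is how the map
in the triangle was defined.
\end{proof}

\end{document}
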